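\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Las}{{\mathfrak L}}
\newcommand{\Schub}{{\mathfrak S}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\tL}{{\mathsf L}}
\newcommand{\tE}{{\mathsf E}}
\newcommand{\tA}{{\mathsf A}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A Littlewood-Richardson rule for Lascoux polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buch's rule for the $K$-theory of Grassmannians multiplies two symmetric
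Grothendieck polynomials by counting set-valued tableaux. We extend it to
products in which neither factor need be symmetric. The same tableaux act on
compositions, and this action multiplies any Lascoux polynomial by a dominant
monomial, or more generally by any Lascoux polynomial with a compatible index.
We also prove two positivity conjectures of Setiabrata and St.~Dizier, and we
show that arbitrary products fail to be positive even in the basis of atoms.
\end{abstract}

\maketitle

\section{Introduction}

The structure sheaves of the Schubert varieties in a Grassmannian are
represented by the symmetric Grothendieck polynomials $G_\lambda$. Buch
\cite[Thm.~5.4]{buch} proved that the coefficient of $G_\nu$ in
$G_\lambda\cdot G_\mu$ is, up to the sign $(-1)^{|\nu|-|\lambda|-|\mu|}$, the
number of set-valued tableaux that satisfy a lattice condition. The purpose of
this paper is to extend his theorem to non-symmetric polynomials.

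The non-symmetric counterparts of the $G_\lambda$ are the \emph{Lascoux
polynomials} $\Las_\alpha\in\Z[\beta][x_1,\dots,x_n]$ of \cite{lascoux}. They
are indexed by compositions $\alpha\in\N^n$, where $\N$ includes zero. If
$\alpha$ is weakly decreasing, then $\Las_\alpha$ is the dominant monomial
$x^\alpha$. If $\alpha$ is weakly increasing and $\beta=-1$, then it is a
symmetric Grothendieck polynomial. At $\beta=0$ it becomes the key polynomial
$\kappa_\alpha$, which is the character of a Demazure module.

For key polynomials the non-symmetric Littlewood-Richardson rule is well
understood. Polo \cite{polo} and Mathieu \cite{mathieu} showed that
$x^\lambda\kappa_\alpha$ is a sum of key polynomials for every partition
$\lambda$, and the terms were identified by Lakshmibai, Littelmann, and Magyar
\cite{llm} and by Joseph \cite{joseph}. Kouno \cite{kouno} determined when a
tensor product of two Demazure crystals is a union of Demazure crystals. In
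$K$-theory the closest result we know is the rule of Orelowitz and Yu
\cite{oy} for the product of a Lascoux polynomial with a stable Grothendieck
polynomial, where one factor is still symmetric. See also Monical's work on
Lascoux atoms \cite{monical}.

We say that a composition $\eta$ is \emph{compatible} with $\alpha$ if
\begin{equation}\label{eqn_compat}
\min(\eta_1,\dots,\eta_i)\geq\max(\eta_{i+1},\dots,\eta_n)
\quad\text{whenever}\quad \alpha_i>\alpha_{i+1}\,.
\end{equation}
This is Kouno's condition, written in terms of compositions. It holds for every
$\alpha$ if $\eta$ is a partition, and for every $\eta$ if $\Las_\alpha$ is
symmetric. Our main result, Theorem~\ref{thm_main}, states that under this
condition
\[ \Las_\eta\cdot\Las_\alpha=\sum_T\beta^{|T|-|\lambda|}\,
   \Las_{u*(T\cdot\alpha)}\,. \]
Here $\lambda$ is the decreasing rearrangement of $\eta$, and $T$ runs over
set-valued tableaux of shape $\lambda$. The composition $T\cdot\alpha$ is
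produced by a greedy algorithm, and $T$ is omitted if the algorithm fails. The
operation $u*$ is a sequence of sorting steps determined by $\eta$.

When both factors are symmetric, the tableaux that survive are precisely
Buch's, and his theorem is recovered. When only $\Las_\alpha$ is symmetric we
obtain another rule for products covered by \cite{oy}. When $\Las_\alpha$ is
arbitrary, the rule is new to our knowledge, and so is the positivity that it
implies. It also gives a branching rule for Lascoux polynomials, and a variant
of the proof settles two conjectures from \cite{ssd}.

One would like to remove (\ref{eqn_compat}) altogether. We show that negative
coefficients appear as soon as it is dropped for a single $i$. Monical,
Pechenik, and Searles \cite{mps} conjectured the weaker statement that all
products $\Las_\eta\Las_\alpha$ are positive in the basis of Lascoux atoms. We
show that this is false as well, because of the negative triple intersection
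numbers found in \cite[\S8]{buch}.

Buch's rule has been extended in other directions, notably to equivariant
$K$-theory \cite{py} and to flag varieties with up to three steps \cite{kzj}.
For complete flags, counting rules in cohomology have recently been given in
\cite{lam,three}. These results concern the Schubert basis, and they neither
contain ours nor follow from it. In particular we do not obtain a rule for the
$K$-theory of the complete flag variety.

Section~\ref{sec_las} recalls the Lascoux polynomials, and
Section~\ref{sec_tab} defines the action of set-valued tableaux on
compositions. In Section~\ref{sec_comm} we move the monomial $x_1\cdots x_k$
past a product of Demazure-Lascoux operators. For $\beta=0$ the resulting
formula is a case of the Chevalley formula of Pittie and Ram \cite{pr}. In
general it is a tableau form of an identity of Samuel \cite[\S2]{samuel}, which
rests on the Pieri rule of Lenart and Sottile \cite{ls}; we give a direct
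proof. When $\alpha$ has repeated entries this formula produces terms that are
not Lascoux polynomials. In Section~\ref{sec_rule} we cancel them in pairs and
obtain the rule. Section~\ref{sec_conseq} derives its consequences, and
Section~\ref{sec_general} treats arbitrary products.

\section{Lascoux polynomials}\label{sec_las}

Fix $n$ and write $[j]=\{1,\dots,j\}$. A partition is a weakly decreasing
element of $\N^n$, and $\alpha^+$ is the partition obtained by sorting
$\alpha$. Permutations act on compositions by $(w\alpha)_{w(j)}=\alpha_j$.

The \emph{Demazure-Lascoux operators} act on $\Q(\beta)(x_1,\dots,x_n)$ by
\[ \pi_i f=\frac{x_i(1+\beta x_{i+1})\,f-x_{i+1}(1+\beta x_i)\,s_if}
   {x_i-x_{i+1}}\,, \]
where $s_i$ exchanges $x_i$ and $x_{i+1}$. The well known substitution
$z_j=x_j/(1+\beta x_j)$ turns them into the ordinary Demazure operators:
\begin{equation}\label{eqn_z}
\pi_if=\frac{z_i\,f-z_{i+1}\,s_if}{z_i-z_{i+1}}\,.
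\end{equation}
Hence they are idempotent and satisfy the braid relations, and we may define
$\pi_w$ using any reduced word for $w\in S_n$. We have $\pi_w\pi_i=\pi_{ws_i}$
if $w(i)<w(i+1)$, and $\pi_w\pi_i=\pi_w$ otherwise. The operator $\pi_i$
projects onto the $s_i$-invariant functions and commutes with multiplication by
them.

For a partition $\mu$ and any $w\in S_n$ we set
\[ \Las_{w\mu}=\pi_w(x^\mu)\,. \]
This depends only on the composition $w\mu$, because $\pi_i$ fixes $x^\mu$ when
$\mu_i=\mu_{i+1}$. Let $s_i*\alpha$ be the result of putting the entries
$\alpha_i$ and $\alpha_{i+1}$ in weakly increasing order, and define $u*\alpha$
by applying these steps along a reduced word for $u$. Then
\begin{equation}\label{eqn_sort}
\pi_u\,\Las_\alpha=\Las_{u*\alpha}\,.
\end{equation}
In particular $\Las_\alpha$ is $s_i$-invariant when $\alpha_i\leq\alpha_{i+1}$.

The Lascoux polynomials are linearly independent over $\Z[\beta]$, since their
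specializations $\kappa_\alpha$ at $\beta=0$ form a basis of
$\Z[x_1,\dots,x_n]$. We call a polynomial \emph{Lascoux positive} if it is a
linear combination of them with coefficients in $\N[\beta]$. All of our
identities are homogeneous when $\beta$ has degree $-1$, so at $\beta=-1$
positivity means that the signs alternate with the degree.

For the longest permutation $w_0$, equation (\ref{eqn_z}) gives
\begin{equation}\label{eqn_G}
\Las_{w_0\mu}=\sum_{w\in S_n}w\Big(x^\mu\prod_{i<j}
\frac{x_i(1+\beta x_j)}{x_i-x_j}\Big)\,.
\end{equation}
At $\beta=-1$ this is the standard formula for $G_\mu(x_1,\dots,x_n)$; see for
example \cite[\S2]{in}.

\section{Set-valued tableaux}\label{sec_tab}

A \emph{column} of height $k$ is a sequence $C=(C_1,\dots,C_k)$ of non-empty
subsets of $[n]$ with $\max C_r<\min C_{r+1}$. These are its boxes, listed from
the top. The smallest entry of each box is called \emph{leading}, and the other
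entries are called \emph{extra}. A \emph{set-valued tableau} of shape $\lambda$
consists of one such column for each column of $\lambda$, subject to the row
condition: if $C'$ is immediately to the left of $C$, then
\begin{equation}\label{eqn_row}
\max C'_r\leq\min C_r\quad\text{for every box $C_r$ of $C$.}
\end{equation}
The total number of entries is denoted by $|C|$ or $|T|$.

Let $\mu$ be a partition. A column $C$ is \emph{$\mu$-dominant} if, whenever
$\mu_i=\mu_{i+1}$ and $i+1$ occurs in $C$, the entry $i$ occurs in a strictly
higher box. In this case we obtain a partition $\mu+C$ by adding one to $\mu_j$
for each entry $j$ of $C$. A tableau is $\mu$-dominant if its columns can be
added to $\mu$ in this way, one at a time from right to left. Equivalently, we
have a partition at every stage when the entries are added to $\mu$ one by one,
taking the columns from right to left, each column from the top, and each box
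in decreasing order. This is the lattice condition in Buch's rule.

\begin{defn}\label{defn_act}
Let $\alpha$ be a composition and let $C$ be an $\alpha^+$-dominant column of
height $k$. Set $\nu=\alpha^++C$. We distribute the parts of $\nu$ among the
positions $1,\dots,n$ as follows.
\begin{enumerate}
\item For each $j\in[n]$ that is not a leading entry of $C$, in increasing
order, put $\nu_j$ in the rightmost free position $p>k$ with
$\alpha_p\geq\nu_j$.
\item For each leading entry $j$ of $C$, in decreasing order, put $\nu_j$ in
the leftmost free position $p\leq k$ with $\alpha_p<\nu_j$.
\end{enumerate}
The resulting composition is denoted by $C\cdot\alpha$. It is undefined if some
part finds no position, or if $C$ is not $\alpha^+$-dominant. For a tableau $T$
we obtain $T\cdot\alpha$ by applying the columns of $T$ from right to left, and
we call $T$ \emph{$\alpha$-admissible} if every step is defined.
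\end{defn}

\begin{example}\label{exm}
Let $\alpha=(0,2,1)$. The seven columns of height one act as follows.
\[ \begin{array}{c|ccccccc}
C_1&\{1\}&\{2\}&\{3\}&\{1,2\}&\{1,3\}&\{2,3\}&\{1,2,3\}\\ \hline
C\cdot\alpha&301&220&121&320&311&221&321
\end{array} \]
For $\alpha=(1,2,0)$ only $\{1\}$, $\{2\}$, and $\{1,2\}$ are admissible, and
they give $310$, $220$, and $320$. For $\alpha=(0,0,1)$ the admissible columns
of height two are $(\{1\},\{2\})$, $(\{2\},\{3\})$, and $(\{1,2\},\{3\})$, and
they give $120$, $111$, and $121$.
\end{example}

\section{A commutation formula}\label{sec_comm}

In this section polynomials are regarded as multiplication operators, so a
product such as $\pi_i\,x_j$ denotes a composition of operators. Fix
$0\leq k\leq n$.

A column of height $k$ is encoded by the word $\tau\in\{\tL,\tE,\tA\}^n$ whose
$j$th letter tells whether $j$ is leading, extra, or absent. It is convenient
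to allow all words with exactly $k$ letters $\tL$. Such a word comes from a
column if and only if every $\tE$ has an $\tL$ somewhere before it. We set
\[ x^\tau=\prod_{\tau_j=\tL}x_j\prod_{\tau_j=\tE}\beta x_j\,. \]
We use the conventions $\max\emptyset=0$ and $\min\emptyset=n+1$.

Given $w\in S_n$ and a word $\tau$, define the \emph{pool} of an index $j$ to be
\[ w([j])\ \text{ if }\tau_j=\tA,\qquad w([j-1])\ \text{ if }\tau_j=\tE,\qquad
   w(\{j,\dots,n\})\ \text{ if }\tau_j=\tL\,. \]
We choose numbers $v(1),\dots,v(n)$ in two independent passes. The first pass
treats the indices with $\tau_j\neq\tL$ in increasing order, and $v(j)$ is the
largest element of the pool of $j$ not yet chosen in this pass. The second pass
treats the indices with $\tau_j=\tL$ in decreasing order, and $v(j)$ is the
smallest element of the pool not yet chosen in this pass.

We say that $\tau$ \emph{fits} $w$ if the first pass chooses only numbers $>k$
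and the second only numbers $\leq k$. Then $v$ is a permutation, and we set
$\pi(w,\tau)=\pi_v$. If $\tau$ does not fit $w$ we set $\pi(w,\tau)=0$.

\begin{lemma}\label{lemma_fit}
Let $p_1<\dots<p_k$ be the elements of $w^{-1}([k])$. A word fits $w$ if and
only if it comes from a column $C$ with $\max C_r\leq p_r$ for all $r$.
\end{lemma}
\begin{proof}
Within each pass the pools increase. So $\tau$ fits $w$ if and only if, at
every step, the pool has at least as many elements in the required range as
there have been steps in that pass, counting the present one.

Let $r$ be the number of letters $\tL$ among $\tau_1,\dots,\tau_j$. If
$\tau_j=\tL$, the requirement is $k-r+1\leq\#\{t\mid p_t\geq j\}$, which says
that $j\leq p_r$. If $\tau_j=\tE$, it is $j-r\leq j-1-\#\{t\mid p_t<j\}$, which
says that $r\geq1$ and $j\leq p_r$. If $\tau_j=\tA$, it is
$\#\{t\mid p_t\leq j\}\leq r$, and this follows from the requirements for the
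letters $\tL$.
\end{proof}

\begin{prop}\label{prop_comm}
For every $w\in S_n$ we have
\[ x_1\cdots x_k\,\pi_w=\sum_\tau\pi(w,\tau)\,x^\tau\,. \]
\end{prop}
\begin{proof}
Call the right hand side $\Phi(w)$. If $w$ is the identity, then by
Lemma~\ref{lemma_fit} only the column $(\{1\},\dots,\{k\})$ contributes, and its
permutation $v$ is the identity. By induction on the length of $w$, it remains
to show that $\Phi(w)\,\pi_i=\Phi(ws_i)$ when $w(i)<w(i+1)$.

Write $\pi=\pi_i$, $m=x_ix_{i+1}$, and $D=\pi\,x_{i+1}+\beta m$. The definition
of $\pi$ gives
\begin{equation}\label{eqn_local}
x_i\,\pi=x_i+D\,,\qquad D\,\pi=0\,,\qquad m\,\pi=\pi\,m\,.
\end{equation}

We fix the letters $\tau_j$ for $j\neq i,i+1$ and compare the corresponding
parts of the two sums. The factor of $x^\tau$ that comes from these letters
commutes with $\pi$ and will be omitted. Let $H$ be the set of elements of
$w([i-1])$ that are not chosen in the first pass by indices $j<i$. Let $H'$ be
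the set of elements of $w(\{i+2,\dots,n\})$ that are not chosen in the second
pass by indices $j>i+1$. Put $h=\max H$ and $h'=\min H'$.

The pool of each $j\neq i,i+1$ is the same for $w$ and $ws_i$. Therefore $H$ and
$H'$ are the same for $w$ and $ws_i$, and the rest of each pass depends only on
the \emph{set} of numbers chosen in that pass by $i$ and $i+1$. Set $a=w(i)$ and
$b=w(i+1)$. We distinguish three cases.

\smallskip\noindent
\emph{Case 1: both letters are $\tL$.} For both $w$ and $ws_i$, the indices $i$
and $i+1$ choose the two smallest elements of $H'\cup\{a,b\}$. For $ws_i$ the
smaller of these goes to $i+1$. Hence
$\pi(ws_i,\tau)\,m=\pi(w,\tau)\,m\,\pi$.

\smallskip\noindent
\emph{Case 2: neither letter is $\tL$.} If both are $\tA$, the two largest
elements of $H\cup\{a,b\}$ are chosen, and for $ws_i$ the larger one goes to
$i$. Hence $\pi(ws_i,\tau)=\pi(w,\tau)\,\pi$ for this word.

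For the other three words, let $Q(g)$ be the operator $\pi_v$ obtained by
setting $v(i)=h$ and $v(i+1)=g$ and completing the two passes, or zero if a
number in the wrong range is chosen. Let $h_2=\max(H\smallsetminus\{h\})$.
Whatever the order of $a$ and $b$, the terms of $\Phi(w)$ are
\begin{equation}\label{eqn_noL}
\begin{aligned}
\tE\tA:&\quad \beta\,Q(\max(h_2,a,b))\,x_i\,,\\
\tA\tE:&\quad \beta\,Q(\max(h_2,a))\,\pi\,x_{i+1}\,,\\
\tE\tE:&\quad \beta^2\,Q(\max(h_2,a))\,m\,.
\end{aligned}
\end{equation}
The middle line holds because $\tA\tE$ chooses the two largest elements of
$H\cup\{a\}$, namely $h$ and $\max(h_2,a)$, in decreasing order. (If $H$ is
empty, all three terms vanish.) For $a<b$ the sum of these terms is
\[ \beta\,Q(\max(h_2,b))\,x_i+\beta\,Q(\max(h_2,a))\,D\,. \]
Interchanging $a$ and $b$ in (\ref{eqn_noL}), we find that the sum for $ws_i$ is
$\beta\,Q(\max(h_2,b))(x_i+D)$. By (\ref{eqn_local}) this is the former sum
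multiplied on the right by $\pi$.

\smallskip\noindent
\emph{Case 3: exactly one letter is $\tL$.} Suppose that the first pass chooses
$r$ and the second chooses $l$ at the indices $i$ and $i+1$. Complete both
passes, and let $P(r,l)=\pi_v$, where we put $v(i)=l$ and $v(i+1)=r$. Set
$P(r,l)=0$ if a number in the wrong range is chosen; in particular this is the
case unless $l\leq k<r$. The opposite assignment $v(i)=r$, $v(i+1)=l$ gives the
operator $P(r,l)\,\pi$. Whatever the order of $a$ and $b$, the terms of
$\Phi(w)$ are
\begin{equation}\label{eqn_oneL}
\begin{aligned}
\tL\tA:&\quad P(\max(h,a,b),\min(h',a,b))\,x_i\,,\\
\tL\tE:&\quad \beta\,P(\max(h,a),\min(h',a,b))\,m\,,\\
\tA\tL:&\quad P(\max(h,a),\min(h',b))\,\pi\,x_{i+1}\,,\\
\tE\tL:&\quad \beta\,P(h,\min(h',b))\,\pi\,m\,.
\end{aligned}
\end{equation}
Now let $a<b$, and write $r_c=\max(h,c)$ and $l_c=\min(h',c)$. By
(\ref{eqn_local}), the sum of these terms multiplied on the right by $\pi$ is
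\[ P(r_b,l_a)(x_i+D)+\beta\big(P(r_a,l_a)-P(r_a,l_b)+P(h,l_b)\big)\pi\,m\,. \]
The sum of the terms for $ws_i$ is
\[ P(r_b,l_a)(x_i+D)+\beta\,P(h,l_a)\,\pi\,m\,. \]
If $a\leq k$, then either $r_a=h$ or both numbers are at most $k$, so
$P(r_a,l)=P(h,l)$ for all $l$. If $a>k$, then either $l_a=l_b$ or both numbers
exceed $k$, so $P(r,l_a)=P(r,l_b)$ for all $r$. In both situations the two
displayed operators agree.
\end{proof}

The same calculation provides the cancellation that we will need.

\begin{lemma}\label{lemma_cancel}
Assume that $w(i)>w(i+1)$. Let $\tau$ and $\tau'$ agree outside the places $i$
and $i+1$, and suppose that in these places they read either $\tA\tL$ and
$\tL\tE$, or $\tA\tE$ and $\tE\tE$. Then the operator
$\pi(w,\tau)\,x^\tau+\pi(w,\tau')\,x^{\tau'}$ kills every $s_i$-invariant
function.
\end{lemma}
\begin{proof}
Use (\ref{eqn_oneL}) and (\ref{eqn_noL}) with $a>b$. Apart from an
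$s_i$-invariant monomial on the right, the operator is
$P(\max(h,a),\min(h',b))\,D$ in the first case and $\beta\,Q(\max(h_2,a))\,D$
in the second. Since $D\pi=0$, both kill the $s_i$-invariant functions.
\end{proof}

\section{The Littlewood-Richardson rule}\label{sec_rule}

We begin with a single column. For a composition $\alpha$ with $\alpha^+=\mu$,
let $w_\alpha$ be the longest permutation such that $w_\alpha\mu=\alpha$. Thus
$w_\alpha$ is decreasing on each \emph{block} of $\mu$, by which we mean a
maximal interval of indices on which $\mu$ is constant.

\begin{prop}\label{prop_pieri}
For every composition $\alpha$ we have
\[ x_1\cdots x_k\cdot\Las_\alpha=\sum_C\beta^{|C|-k}\,\Las_{C\cdot\alpha}\,, \]
where the sum is over the $\alpha$-admissible columns of height $k$. A column is
$\alpha$-admissible if and only if it is $\alpha^+$-dominant and its word fits
$w_\alpha$.
\end{prop}
\begin{proof}
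Put $\mu=\alpha^+$ and $w=w_\alpha$, and apply both sides of
Proposition~\ref{prop_comm} to $x^\mu$. Call $i$ a \emph{violation} of a word
$\tau$ if $\mu_i=\mu_{i+1}$ and $\tau_i\tau_{i+1}$ is one of $\tA\tL$, $\tL\tE$,
$\tA\tE$, $\tE\tE$. For the word of a column, these four patterns say exactly
that $i+1$ occurs and that $i$ does not occur in a higher box. So a column is
$\mu$-dominant if and only if its word has no violation.

Given a word with a violation, take the largest violation $i$ and make the
exchange $\tA\tL\leftrightarrow\tL\tE$ or $\tA\tE\leftrightarrow\tE\tE$ in the
places $i$ and $i+1$. Then $i$ is still a violation. The letter in place $i+1$
differs from $\tA$ both before and after the exchange, so no violation is
created at $i+1$, or at any larger index. We therefore have an involution
without fixed points. Since $w(i)>w(i+1)$ and $x^\mu$ is $s_i$-invariant,
Lemma~\ref{lemma_cancel} shows that the paired terms cancel.

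What remains is a sum over the $\mu$-dominant columns $C$ whose words fit $w$.
Such a column contributes
$\beta^{|C|-k}\pi_v(x^\nu)=\beta^{|C|-k}\Las_{v\nu}$, where $\nu=\mu+C$ is a
partition. It is now enough to check that, for a $\mu$-dominant column, the two
passes that define $v$ make the same choices as Definition~\ref{defn_act}.

If $j$ is extra, then it is the first index of its block, so its pool
$w([j-1])$ equals $\{p\mid\alpha_p\geq\mu_j+1=\nu_j\}$. If $j$ is absent, then
$\{p\mid\alpha_p\geq\nu_j\}$ consists of the pool $w([j])$ and the numbers
$w(j')$ for the later indices $j'$ of the same block. These numbers are smaller
than $w(j)$, which is still free in the first pass, so including them does not
change the largest free element. If $j$ is leading, then
$\{p\mid\alpha_p<\nu_j\}$ consists of the pool and the numbers $w(j')$ for the
earlier indices of the block. These are larger than $w(j)$, which is still free
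in the second pass, so they do not change the smallest free element. It follows
that $C\cdot\alpha$ is defined exactly when the word of $C$ fits $w$, and that
$C\cdot\alpha=v\nu$ in this case.
\end{proof}

Let $p_1<\dots<p_k$ be the elements of $w_\alpha^{-1}([k])$. They form a final
segment of each block of $\mu=\alpha^+$ that they meet. This implies the
following two facts.
\begin{itemize}
\item[(a)] The number $\mu_{p_r}$ is the $r$th largest of
$\alpha_1,\dots,\alpha_k$.
\item[(b)] If $q_1<\dots<q_k$ and $\mu_{q_r}=\mu_{p_r}$ for all $r$, then
$q_r\leq p_r$ for all $r$.
\end{itemize}
The next lemma says that the row condition of a tableau holds automatically.

\begin{lemma}\label{lemma_row}
Let $C$ and $C'$ be columns of heights $k\leq k'$. If $C'\cdot(C\cdot\alpha)$ is
defined, then $C$ and $C'$ satisfy \textup{(\ref{eqn_row})}.
\end{lemma}
\begin{proof}
Set $\gamma=C\cdot\alpha$, $\nu=\gamma^+$, and $c_r=\min C_r$. By construction
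$\nu_{c_r}$ is the $r$th largest of $\gamma_1,\dots,\gamma_k$. Let $j\in C'_r$
with $r\leq k$. By Proposition~\ref{prop_pieri}, Lemma~\ref{lemma_fit}, and
(a), the part $\nu_j$ is at least the $r$th largest of
$\gamma_1,\dots,\gamma_{k'}$. Hence $\nu_j\geq\nu_{c_r}$.

We prove that $j\leq c_r$ by induction on $r$. If $j>c_r$, then the inequality
just obtained forces $\nu_{j-1}=\nu_j$. Since $C'$ is $\nu$-dominant, we have
$j-1\in C'_t$ for some $t<r$. By induction $j-1\leq c_t<c_r$, which is a
contradiction.
\end{proof}

\begin{thm}\label{thm_main}
For every partition $\lambda$ and every composition $\alpha$ we have
\begin{equation}\label{eqn_main}
x^\lambda\cdot\Las_\alpha=\sum_T\beta^{|T|-|\lambda|}\,\Las_{T\cdot\alpha}\,,
\end{equation}
where the sum is over all $\alpha$-admissible set-valued tableaux of shape
$\lambda$. More generally, let $\eta$ be compatible with $\alpha$, let
$\lambda=\eta^+$, and let $u$ be the shortest permutation with $u\lambda=\eta$.
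Then, with the sum over the same tableaux,
\[ \Las_\eta\cdot\Las_\alpha=\sum_T\beta^{|T|-|\lambda|}\,
   \Las_{u*(T\cdot\alpha)}\,. \]
\end{thm}
\begin{proof}
The monomial $x^\lambda$ has one factor $x_1\cdots x_k$ for each column of
$\lambda$ of height $k$. Multiply $\Las_\alpha$ by these factors using
Proposition~\ref{prop_pieri}, starting with the rightmost column. The result is
a sum over the sequences of columns that can be applied in turn to $\alpha$. By
Lemma~\ref{lemma_row} these sequences are the $\alpha$-admissible tableaux,
which proves (\ref{eqn_main}).

Condition (\ref{eqn_compat}) implies that $u$ preserves $[i]$ whenever
$\alpha_i>\alpha_{i+1}$. A reduced word for $u$ therefore involves only
reflections that fix $\Las_\alpha$. Hence
$\Las_\eta\Las_\alpha=\pi_u(x^\lambda\Las_\alpha)$, and the second formula
follows from (\ref{eqn_sort}).
\end{proof}

For instance, the table in Example~\ref{exm} gives
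\[ x_1\Las_{021}=\Las_{301}+\Las_{220}+\Las_{121}
 +\beta(\Las_{320}+\Las_{311}+\Las_{221})+\beta^2\Las_{321}\,. \]

To recover the symmetric rule we need to know that the algorithm never gets
stuck in that case.

\begin{lemma}\label{lemma_sym}
If $\alpha$ is weakly increasing, then a tableau is $\alpha$-admissible if and
only if it is $\alpha^+$-dominant.
\end{lemma}
\begin{proof}
Admissible tableaux are dominant by definition. Conversely, let $T$ be
$\alpha^+$-dominant. Suppose that some of its columns have been applied, the
last of them having height $k$ and leading entries $c_1<\dots<c_k$, and that the
result $\gamma$ satisfies $\gamma_{k+1}\leq\dots\leq\gamma_n$. This is true at
the start, with $k=0$. Let $C'$ be the next column, of height $k'\geq k$, and
set $\nu=\gamma^+$.

Let $q_1<\dots<q_{k'}$ consist of the $c_r$ together with the $k'-k$ largest
other elements of $[n]$. The parts $\nu_{q_r}$ are a rearrangement of
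$\gamma_1,\dots,\gamma_{k'}$. Each $q_r$ equals either $c_r$ or $n-k'+r$, and in
both cases $\max C'_r\leq q_r$ because $T$ is a tableau. By (b) and
Lemma~\ref{lemma_fit} the word of $C'$ fits $w_\gamma$, so $C'\cdot\gamma$ is
defined.

Each set $\{p>k'\mid\gamma_p\geq y\}$ is a final segment of $[n]$. Step (1) of
Definition~\ref{defn_act} therefore fills the positions $n,n-1,\dots,k'+1$ in
this order, with weakly decreasing values. So the assumption holds again after
$C'$ has been applied.
\end{proof}

\begin{cor}[Buch]
The coefficient of $G_\nu$ in $G_\lambda\cdot G_\mu$ is
$(-1)^{|\nu|-|\lambda|-|\mu|}$ times the number of $\mu$-dominant set-valued
tableaux of shape $\lambda$ in which each $j$ occurs $\nu_j-\mu_j$ times.
\end{cor}
\begin{proof}
Take $\alpha=w_0\mu$ and $\beta=-1$ in (\ref{eqn_main}) and apply $\pi_{w_0}$.
By (\ref{eqn_sort}), (\ref{eqn_G}), and Lemma~\ref{lemma_sym} we obtain the
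stated expansion in $n$ variables, and $n$ is arbitrary.
\end{proof}

\section{Consequences of the rule}\label{sec_conseq}

Buch obtains the coproduct of the $G_\lambda$ from their product by multiplying
with a large rectangle \cite[\S6]{buch}. The same idea yields a branching rule
for all Lascoux polynomials.

\begin{cor}\label{cor_branch}
Let $\alpha$ be a composition, $0<k<n$, and $N\geq\max\alpha$. Then
\[ \Las_\alpha=\sum_T\beta^{|T|-kN}\,
 \Las_{(\gamma_1-N,\dots,\gamma_k-N)}(x_1,\dots,x_k)\cdot
 \Las_{(\gamma_{k+1},\dots,\gamma_n)}(x_{k+1},\dots,x_n)\,, \]
where $T$ runs over the $\alpha$-admissible tableaux of shape $(N^k)$ and
$\gamma=T\cdot\alpha$.
\end{cor}
\begin{proof}
A column of height $k$ strictly increases the first $k$ entries of a composition
and weakly decreases the others. Hence $\gamma_p\geq N\geq\gamma_q$ for
$p\leq k<q$. So $\gamma$ is obtained from $\gamma^+$ by an element of
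$S_k\times S_{n-k}$, and $\Las_\gamma$ is $(x_1\cdots x_k)^N$ times the product
of the two Lascoux polynomials in the statement. Now divide (\ref{eqn_main}) by
$(x_1\cdots x_k)^N$.
\end{proof}

Combining the theorem with (\ref{eqn_sort}) also gives the following.

\begin{cor}\label{cor_bs}
For any partitions $\lambda^1,\dots,\lambda^r$ and permutations
$u_1,\dots,u_r$, the polynomial
$\pi_{u_1}\big(x^{\lambda^1}\pi_{u_2}\big(x^{\lambda^2}\cdots
\pi_{u_r}(x^{\lambda^r})\cdots\big)\big)$ is Lascoux positive.
\end{cor}

At $\beta=0$ these polynomials are the characters of the generalized Demazure
modules of \cite{llm}. At $\beta=-1$ they include all Grothendieck polynomials,
by the orthodontia formula of \cite{mss}. The corollary thus extends the theorem
of Shimozono and Yu \cite{sy} that Grothendieck polynomials expand in Lascoux
polynomials with alternating signs.

There is a second family of multipliers that preserve positivity. For
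$0\leq k\leq n$ put
\[ \varphi_k=x_1\cdots x_k\,(1+\beta x_{k+1})\cdots(1+\beta x_n)\,. \]
Setiabrata and St.~Dizier \cite{ssd} conjectured that $\varphi_k\Las_\alpha$ is
always Lascoux positive. For a composition $\gamma$, let $R_k(\gamma)$ be the
set of positions $p>k$ such that $\gamma_p\neq\gamma_q$ for all $q>p$. Write
$e_J$ for the indicator vector of a subset $J\subset[n]$.

\begin{thm}\label{thm_phi}
For every composition $\alpha$ we have
\[ \varphi_k\cdot\Las_\alpha=\sum_C\ \sum_{J\subset R_k(C\cdot\alpha)}
   \beta^{|J|}\,\Las_{C\cdot\alpha+e_J}\,, \]
where $C$ runs over the $\alpha$-admissible columns of height $k$ without extra
entries.
\end{thm}
\begin{proof}
Identify a column without extra entries with its set $S$ of entries, and put
$\mu=\alpha^+$ and $w=w_\alpha$. By (\ref{eqn_z}) we may apply the case
$\beta=0$ of Proposition~\ref{prop_comm} in the variables $z_j$. This gives
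\[ z_1\cdots z_k\cdot\Las_\alpha=\sum_S\pi_v\Big(x^\mu\prod_{j\in S}z_j\Big)\,, \]
where $S$ runs over the columns without extra entries whose words fit $w$, and
$v$ is the permutation obtained from $S$. If $S$ is not $\mu$-dominant, there is
an index $i\notin S$ with $i+1\in S$ and $\mu_i=\mu_{i+1}$. Then
$v(i)>k\geq v(i+1)$, so $\pi_v=\pi_v\pi_i$, and the term vanishes because
$\pi_i(z_{i+1})=0$. We multiply by the symmetric polynomial
$\prod_{j=1}^n(1+\beta x_j)$ and obtain
\[ \varphi_k\cdot\Las_\alpha=\sum_S\pi_v\Big(x^{\mu+e_S}
   \prod_{j\notin S}(1+\beta x_j)\Big)\,, \]
where $S$ is now $\alpha$-admissible and $v(\mu+e_S)=S\cdot\alpha$.

In each block of $\mu$, the indices outside $S$ form a final segment. Let
$\{a,\dots,b\}$ be such a segment, assumed non-empty. The exponent $\mu+e_S$ is
constant on it, so Definition~\ref{defn_act} shows that $v(a)>\dots>v(b)$. Thus
$\pi_v\pi_j=\pi_v$ for $a\leq j<b$. Since
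\[ (1+\beta x_a)\cdots(1+\beta x_b)=\pi_{b-1}\cdots\pi_a(1+\beta x_a)\,, \]
we may replace this product with the single factor $1+\beta x_a$. Do this for
every segment and expand. All exponents that occur are partitions, because an
initial segment of each block has been raised by one. Finally, the positions
$v(a)$ of the various segments are exactly the elements of $R_k(S\cdot\alpha)$.
\end{proof}

This also proves the conjecture of \cite{ssd} on Schubert polynomials, which was
established there for vexillary permutations and reduced in general to the
positivity of $\varphi_k\Las_\alpha$. We include the short deduction.

\begin{cor}
For every $w\in S_n$, the polynomial
$(x_1\cdots x_n)^n\,\Schub_w(x_n^{-1}+\beta,\dots,x_1^{-1}+\beta)$ is Lascoux
positive.
\end{cor}
\begin{proof}
Put $y_i=x_{n+1-i}^{-1}+\beta=z_{n+1-i}^{-1}$. By (\ref{eqn_z}) the $i$th
ordinary Demazure operator in the variables $y$ is $\pi_{n-i}$. Schubert
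polynomials are sums of key polynomials \cite{rs}, so $\Schub_w(y)$ is a sum of
terms $\pi_u(y^\lambda)$ for partitions $\lambda$ with $\lambda_1<n$. Since
$x_1\cdots x_n\cdot y_1\cdots y_j=\varphi_{n-j}$ for $0\leq j\leq n$, the
polynomial $(x_1\cdots x_n)^ny^\lambda$ is a product of $n$ factors $\varphi_k$.
The corollary follows from Theorem~\ref{thm_phi} and (\ref{eqn_sort}).
\end{proof}

\section{Arbitrary products and $K$-theory of flag varieties}
\label{sec_general}

We finish by explaining why the hypothesis (\ref{eqn_compat}) cannot be
removed. The obstructions are already present at $\beta=0$, and we make this
specialization throughout the section.

Let $2\leq i\leq n-1$, $\eta=(1^{i-1},0,1)$, and $\alpha=(0^{i-1},1)$, with
trailing zeros omitted. Condition (\ref{eqn_compat}) fails only at $i$. The
product $\kappa_\eta\kappa_\alpha$ is
$x_1\cdots x_{i-1}(x_i+x_{i+1})(x_1+\dots+x_i)$, which equals
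\[ \kappa_{(1^{i-1},2)}+\kappa_{(1^{i-2},2,0,1)}+\kappa_{(1^{i+1})}
   -\kappa_{(1^{i-2},2,1)}\,. \]
For $n\geq3$, an example with $i=1$ is obtained from the one with $i=n-1$ by
substituting $x_j\mapsto x_{n+1-j}^{-1}$ and multiplying each factor by
$x_1\cdots x_n$.

One may still hope for positivity in a finer basis. The \emph{atoms}
$\hat\kappa_\alpha$ are defined like the key polynomials, using the operators
$\pi_i-1$ and the shortest permutation that takes $\alpha^+$ to $\alpha$. They
form a basis of $\Z[x_1,\dots,x_n]$, and
\begin{equation}\label{eqn_atoms}
\kappa_{y\nu}=\sum_{w\leq y}\hat\kappa_{w\nu}
\end{equation}
in Bruhat order when $\nu$ is strictly decreasing. The conjecture of \cite{mps}
specializes at $\beta=0$ to the statement that every product of two key
polynomials is a sum of atoms. This older conjecture is attributed to Reiner and
Shimozono \cite{pun}. We claim no priority for its failure; the point of the
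following argument is that the failure can be read off from Buch's paper.

\begin{thm}
For $n=9$ there is a product of two key polynomials in which some atom has a
negative coefficient.
\end{thm}
\begin{proof}
We use the standard facts about the flag variety $X$ of $G=\GL_n$ that can be
found in \cite{brion,pr}. Identify $K^G(X)$ with
$\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$, so that $x^\mu$ is an ample line bundle when
$\mu$ is strictly decreasing. Let $p_1,p_2:X\times X\to X$ be the projections.
By Demazure's character formula, the $G$-orbit closures $Z_y\subset X\times X$
can be indexed so that ${p_1}_*([\O_{Z_y}]\cdot p_2^*g)=\pi_yg$. Their classes
form a basis of $K^G(X\times X)$ over $p_2^*K^G(X)$. Their restrictions
$\O_y\in K(X)$ to a fiber of $p_2$ are the Schubert classes. The opposite
Schubert classes $\O^w$ satisfy $\chi(\O_y\cdot\O^w)=1$ if $w\leq y$, and
$\chi(\O_y\cdot\O^w)=0$ otherwise.

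Buch \cite[\S8]{buch} gives three Schubert structure sheaves on $\Gr(4,\C^9)$
whose product has Euler characteristic $-1$. Pulling them back to $X$, we obtain
$u,v,w\in S_9$ with $\chi(\O_u\cdot\O_v\cdot\O^w)=-1$. Let $\rho=(n-1,\dots,1,0)$
and $f=\kappa_{v(N\rho)}$, and write
\[ p_1^*f\cdot[\O_{Z_u}]=\sum_y[\O_{Z_y}]\cdot p_2^*f_y \]
with Laurent polynomials $f_y=\sum_\xi f_{y,\xi}\,x^\xi$. Multiplying by
$p_2^*x^\lambda$ and pushing forward along $p_1$ gives
\[ f\cdot\kappa_{u\lambda}=\sum_{y,\xi}f_{y,\xi}\,\kappa_{y(\lambda+\xi)}\,, \]
provided that the partition $\lambda$ is chosen so that every $\lambda+\xi$ is a
strictly decreasing partition. Restricting instead to a fiber of $p_2$ gives
$f\cdot\O_u=\sum_{y,\xi}f_{y,\xi}\,\O_y$ in $K(X)$.

By (\ref{eqn_atoms}), the sum over $\xi$ of the coefficients of
$\hat\kappa_{w(\lambda+\xi)}$ in $f\cdot\kappa_{u\lambda}$ is therefore
\[ \sum_{y\geq w}\sum_\xi f_{y,\xi}=\chi(f\cdot\O_u\cdot\O^w)
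   =\chi(\F\cdot x^{N\rho})\,, \]
where $\F={p_2}_*\big([\O_{Z_v}]\cdot p_1^*(\O_u\cdot\O^w)\big)$ and the last
step is the projection formula. The class $\F$ does not depend on $N$, and its
rank is $\chi(\O_v\cdot\O_u\cdot\O^w)=-1$. By Riemann-Roch,
$\chi(\F\cdot x^{N\rho})$ is a polynomial in $N$ of degree $\dim X$ with negative
leading coefficient. For large $N$, at least one of the atom coefficients must
therefore be negative.
\end{proof}

The proof shows that the products of Lascoux polynomials determine all
$K$-theoretic triple intersection numbers of the complete flag variety. It
remains an open problem to give a formula for arbitrary products that is signed
but free of cancellation.

\begin{thebibliography}{99}

\bibitem{brion} M.~Brion, \emph{Lectures on the geometry of flag varieties},
Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005,
33--85.

\bibitem{buch} A.~S.~Buch, \emph{A Littlewood-Richardson rule for the
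$K$-theory of Grassmannians}, Acta Math. \textbf{189} (2002), 37--78.

\bibitem{in} T.~Ikeda and H.~Naruse, \emph{$K$-theoretic analogues of factorial
Schur $P$- and $Q$-functions}, Adv. Math. \textbf{243} (2013), 22--66.

\bibitem{joseph} A.~Joseph, \emph{A decomposition theorem for Demazure
crystals}, J. Algebra \textbf{265} (2003), 562--578.

\bibitem{kzj} A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles and
integrability I: invariant trilinear forms}, Commun. Amer. Math. Soc.
\textbf{6} (2026), 1--67.

\bibitem{kouno} T.~Kouno, \emph{Decomposition of tensor products of Demazure
crystals}, J. Algebra \textbf{546} (2020), 641--678.

\bibitem{llm} V.~Lakshmibai, P.~Littelmann, and P.~Magyar, \emph{Standard
monomial theory for Bott-Samelson varieties}, Compositio Math. \textbf{130}
(2002), 293--318.

\bibitem{lam} T.~Lam, \emph{A combinatorial rule for Schubert multiplication},
arXiv:2612.22673.

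\bibitem{lascoux} A.~Lascoux, \emph{Schubert \& Grothendieck: un bilan
bid\'ecennal}, S\'em. Lothar. Combin. \textbf{50} (2004), Art. B50i.

\bibitem{ls} C.~Lenart and F.~Sottile, \emph{A Pieri-type formula for the
$K$-theory of a flag manifold}, Trans. Amer. Math. Soc. \textbf{359} (2007),
2317--2342.

\bibitem{mathieu} O.~Mathieu, \emph{Filtrations of $B$-modules}, Duke Math. J.
\textbf{59} (1989), 421--442.

\bibitem{mss} K.~M\'esz\'aros, L.~Setiabrata, and A.~St.~Dizier, \emph{An
orthodontia formula for Grothendieck polynomials}, Trans. Amer. Math. Soc.
\textbf{375} (2022), 1281--1303.

\bibitem{monical} C.~Monical, \emph{Set-valued skyline fillings},
arXiv:1611.08777.

\bibitem{mps} C.~Monical, O.~Pechenik, and D.~Searles, \emph{Polynomials from
combinatorial $K$-theory}, Canad. J. Math. \textbf{73} (2021), 29--62.

\bibitem{oy} G.~Orelowitz and T.~Yu, \emph{Lascoux expansion of the product of a
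Lascoux and a stable Grothendieck}, arXiv:2312.01647.

\bibitem{py} O.~Pechenik and A.~Yong, \emph{Equivariant $K$-theory of
Grassmannians}, Forum Math. Pi \textbf{5} (2017), e3.

\bibitem{pr} H.~Pittie and A.~Ram, \emph{A Pieri-Chevalley formula in the
$K$-theory of a $G/B$-bundle}, Electron. Res. Announc. Amer. Math. Soc.
\textbf{5} (1999), 102--107.

\bibitem{polo} P.~Polo, \emph{Vari\'et\'es de Schubert et excellentes
filtrations}, Ast\'erisque \textbf{173--174} (1989), 281--311.

\bibitem{pun} A.~Y.~Pun, \emph{On decomposition of the product of Demazure atoms
and Demazure characters}, Ph.D. thesis, University of Pennsylvania, 2016.

\bibitem{rs} V.~Reiner and M.~Shimozono, \emph{Key polynomials and a flagged
Littlewood-Richardson rule}, J. Combin. Theory Ser. A \textbf{70} (1995),
107--143.

\bibitem{samuel} M.~J.~Samuel, \emph{Triple quantum $K$-theoretic Schubert
calculus}, arXiv:2612.01878.

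\bibitem{ssd} L.~Setiabrata and A.~St.~Dizier, \emph{Double orthodontia formulas
and Lascoux positivity}, arXiv:2410.08038.

\bibitem{sy} M.~Shimozono and T.~Yu, \emph{Grothendieck-to-Lascoux expansions},
Trans. Amer. Math. Soc. \textbf{376} (2023), 5181--5220.

\bibitem{three} \emph{The weight of three flags}, arXiv:2612.45309.

\end{thebibliography}

\end{document}
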